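\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Asymptotic enumeration and uniform generation of unlabelled acyclic digraphs with any number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U(n,m)$ be the number of unlabelled acyclic digraphs with $n$ vertices and $m$ edges. Bender and Robinson found its asymptotic behaviour in 1988 for $m/\binom n2$ bounded away from $0$ and $1$. We determine it as $m\to\infty$, uniformly in $n$. The count is split into a part in which each digraph is weighted by the inverse order of its automorphism group, and a defect carried by the symmetric digraphs. Only isolated vertices and pairs of twins contribute to the defect at leading order. It follows that almost all of these digraphs are asymmetric if and only if $2m/n-\log n+\log\log n\to\infty$ and $(\binom n2-m)/n$ has no limit point in $(0,\infty)$. The second condition describes a window near the complete digraph in which symmetry returns with positive probability. We find the limiting probability of asymmetry in every range, and the asymptotic number of acyclic digraphs with $m$ edges and no isolated vertex. The same bounds give an algorithm that generates an exactly uniform unlabelled acyclic digraph in expected polynomial time, for all $n$ and $m$.
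\end{abstract}

\section{Introduction}\label{sec:intro}

An acyclic digraph is a finite directed graph, without loops or multiple edges, that contains no directed cycle. Such graphs describe precedence among tasks, dependence among random variables and ancestry among species, and often only their shape is of interest. Let $U(n,m)$ be the number of isomorphism classes of acyclic digraphs with $n$ vertices and $m$ edges, where $0\le m\le N=\binom n2$, and let $A(n,m)$ be the corresponding labelled count. The problem is to find the asymptotic behaviour of $U(n,m)$ over this whole range, and to draw one of the classes uniformly at random.

Labelled acyclic digraphs were counted exactly by Robinson \cite{Rob73} and Stanley \cite{Sta73}, and unlabelled ones by Robinson \cite{Rob77}. For $m/N$ bounded away from $0$ and $1$, Bender, Richmond, Robinson and Wormald \cite{BRRW} obtained the asymptotics of $A(n,m)$, and Bender and Robinson \cite{BR} proved that $U(n,m)\sim A(n,m)/n!$. Later asymptotic work concerns labelled digraphs. De Panafieu and Dovgal \cite{PD} treated linear $m\le n+O(n^{2/3})$. Ralaivaosaona, Rasendrahasina and Wagner \cite{RRW} and Dovgal et al.\ \cite{Birth} found the probability that a random digraph with edge probability of order $1/n$ is acyclic. To our knowledge, the theorem of \cite{BR} has remained the best result on $U(n,m)$. It leaves open the ranges $m=o(n^2)$ and $N-m=o(n^2)$, and with them the question of when symmetries can be neglected.

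For undirected graphs that question was answered by Wright \cite{Wri71}: the unlabelled count is asymptotic to $\binom Nm/n!$ exactly when $2\min(m,N-m)/n-\log n\to\infty$. He also described the count below this threshold, where isolated vertices dominate \cite{Wri74}. Unlabelled graphs can be generated uniformly by the methods of Dixon and Wilf \cite{DW} and Wormald \cite{Wor87}. For acyclic digraphs there are efficient labelled generators \cite{PV,GGP}, but P\'epin and Viola \cite[Sec.~1.1]{PV} record that no efficient unlabelled generator has been found.

We approach both problems through the decomposition that Batle \cite{Bat} used for binary phylogenetic networks. There the count is written as a sum of inverse orders of automorphism groups, evaluated by peeling source layers, plus a defect. The defect is controlled by counting networks with a distinguished automorphism and isolating the dominant symmetric configuration. For acyclic digraphs the weighted count is $W(n,m)=A(n,m)/n!$. Degrees are now unbounded, every finite group can occur, and the defect can be much larger than the weighted count. Nevertheless two configurations account for it. Put
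\begin{equation}\label{eq:params}
r=N-m,\qquad \mu=\frac rn\,e^{-4r/n},\qquad \nu=\frac{e\,n^2}{2m}\,e^{-2m/n},\qquad \bar\nu=\min(\nu,1).
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that as $m\to\infty$, uniformly in $n$,
\[
U(n,m)\sim e^{\mu-\bar\nu}\sum_{j\le n}W(j,m).
\]
The parameter $\nu$ measures isolated vertices. The parameter $\mu$ measures twins, that is, pairs of vertices with the same in-neighbours and out-neighbours. The terms that matter in the sum are evaluated explicitly.

A uniformly random class is asymmetric with probability $(1-\bar\nu^2)e^{-2\mu}+o(1)$. Thus asymmetry sets in at average degree $\log n-\log\log n$, earlier than for graphs. At the dense end the behaviour differs from that of graphs altogether. Symmetry reappears only when $r$ is of order $n$, with limiting probability at most $1-e^{-1/(2e)}$, and disappears again for $r=o(n)$. Finally, Theorem~\ref{thm:sampler} gives an exactly uniform generator that runs in expected polynomial time for all $n$ and $m$.

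The paper is arranged as follows. Section~\ref{sec:weights} defines the weighted count and the defect and proves some elementary inequalities. Section~\ref{sec:fixed} bounds the number of digraphs fixed by a permutation. Section~\ref{sec:layers} evaluates the weighted count where it is needed. Section~\ref{sec:defect} estimates the defect in three ranges of density. Section~\ref{sec:asympt} proves the asymptotic formula and the law of asymmetry. Section~\ref{sec:sampling} describes the generator, and Section~\ref{sec:conclusions} concludes.

\section{Weights, defects and isolated vertices}\label{sec:weights}

We write $N_j=\binom j2$ and $N=N_n$. Unless stated otherwise, limits are taken as $m\to\infty$ along an arbitrary sequence of pairs $(n,m)$ with $m\le N$. Statements proved in this way are uniform in $n$, and we may pass to subsequences. The letters $C$ and $\gamma$ stand for positive absolute constants, not necessarily the same at each occurrence. A digraph is symmetric if it has a nontrivial automorphism, and asymmetric otherwise.

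\begin{definition}\label{def:WD}
With $G$ running over the isomorphism classes counted by $U(n,m)$, set
\[
W(n,m)=\sum_G\frac1{|\Aut G|},\qquad D(n,m)=U(n,m)-W(n,m),\qquad V(n,m)=\sum_{j\le n}W(j,m).
\]
For a permutation $g$ of $[n]$, let $\fix(g)$ be the number of acyclic digraphs on $[n]$ with $m$ edges of which $g$ is an automorphism. A star on any of these symbols restricts the count to digraphs without isolated vertices. The argument $m$ is omitted when it is clear.
\end{definition}

\begin{lemma}\label{lem:burnside}
One has
\begin{equation}\label{eq:burnside}
W(n)=\frac{A(n,m)}{n!},\qquad D(n)=\frac1{n!}\sum_{g\ne\id}\fix(g),
\end{equation}
and at most $2D(n)$ classes are symmetric. The same holds with stars. Moreover
\begin{equation}\label{eq:isolated}
U(n)=V^*(n)+\sum_{j\le n}D^*(j),\qquad V^*(n)=\sum_{i=0}^{n}\frac{(-1)^i}{i!}\,V(n-i).
\end{equation}
\end{lemma}

\begin{proof}
A class $G$ has $n!/|\Aut G|$ labelled copies. It therefore accounts for exactly $n!$ pairs formed by a labelled copy and one of its automorphisms. Separating the pairs with the identity gives \eqref{eq:burnside}. Each symmetric class contributes at least $\frac12$ to $D$.

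Deleting isolated vertices gives $U(n)=\sum_{j\le n}U^*(j)$, which is the first identity in \eqref{eq:isolated}. For labelled digraphs it gives $\sum_jW(j)x^j=e^x\sum_jW^*(j)x^j$. Multiplying by $e^{-x}/(1-x)$ gives the second.
\end{proof}

Every acyclic digraph has a topological order, and every set of forward edges in a given order is acyclic. Hence
\begin{equation}\label{eq:crude}
\frac1{j!}\binom{N_j}{k}\le W(j,k)\le\binom{N_j}{k}.
\end{equation}

\begin{lemma}\label{lem:edges}
For $1\le k\le N_j$,
\[
\frac{k}{2(N_j-k+1)}\le\frac{A(j,k-1)}{A(j,k)}\le\frac{k}{N_j-k+1}.
\]
\end{lemma}

\begin{proof}
The number $kA(j,k)$ counts the ways of adding an edge to an acyclic digraph with $k-1$ edges without creating a cycle. Each of the $N_j-k+1$ nonadjacent pairs can be joined in one or two directions.
\end{proof}

For $N_j\ge m$ put $\varrho_j=W(j-1,m)/W(j,m)=jA(j-1,m)/A(j,m)$. Put also $n_1=5m/\log m$.

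\begin{lemma}\label{lem:vertices}
For large $m$, one has $\varrho_j\le Cm^{-1/10}$ if $j\le m^{9/10}$, and $\varrho_j\ge m^{1/6}$ if $j\ge n_1$.
\end{lemma}

\begin{proof}
Let $j\le m^{9/10}$. We may assume $N_{j-1}\ge m$, since otherwise $\varrho_j=0$. Make the vertex $j$ a source with ten out-neighbours. By Lemma~\ref{lem:edges},
\[
A(j,m)\ge\binom{j-1}{10}A(j-1,m-10)\ge\gamma\Bigl(\frac mj\Bigr)^{10}A(j-1,m)\ge\gamma m\,A(j-1,m).
\]
This proves the first bound. For $j\ge n_1$, classify the digraphs by the degree $k$ of the vertex $j$. The same lemma gives
\[
A(j,m)\le\sum_k\binom{j-1}k2^kA(j-1,m-k)\le A(j-1,m)\Bigl(1+\frac{2m}{N_{j-1}-m}\Bigr)^{j-1}.
\]
Hence $\varrho_j\ge j\,e^{-(4+o(1))m/j}\ge m^{1/5-o(1)}$.
\end{proof}

\section{Digraphs fixed by a permutation}\label{sec:fixed}

Throughout, a permutation $g$ of $[j]$ has $f$ fixed points, $s=j-f$ moved points and $c$ cycles of length at least two. At most $j!/f!$ permutations have a given value of $s$. The number $L=N_j-N_f$ of pairs that contain a moved point satisfies
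\begin{equation}\label{eq:L}
s(j-1)/2\le L\le sj.
\end{equation}
A pair is \emph{crossing} if its points lie in different cycles of $g$, where fixed points count as cycles. The orbit of a crossing pair has as its length $l$ the least common multiple of the two cycle lengths. Thus $l\ge2$ unless both points are fixed.

\begin{lemma}\label{lem:quotient}
Let $g$ be an automorphism of an acyclic digraph $G$. Then every edge joins a crossing pair, and the digraph obtained by contracting the cycles of $g$ is acyclic. Each orbit of crossing pairs either carries no edge or consists of edges directed from one of its two cycles to the other. Finally, no vertex $v$ is joined to $g(v)\neq v$ by a directed path in either direction.
\end{lemma}

\begin{proof}
If one vertex of a cycle $X$ has an out-neighbour in a cycle $Y$, then every vertex of $X$ has one. A loop or a directed cycle in the contracted digraph would therefore lift to an infinite directed walk in $G$, which is impossible. This also excludes a directed path between two vertices of one cycle. The statement on orbits follows from invariance under $g$.
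\end{proof}

Lemma~\ref{lem:quotient} gives two ways of building a family that contains all digraphs fixed by $g$.

\begin{definition}\label{def:candidates}
A \emph{free candidate} for $g$ consists of an acyclic digraph on the fixed points and a choice, for every orbit of crossing pairs with $l\ge2$, of no edge or of one of the two directions. An \emph{ordered candidate} consists of a linear order of the $f+c$ cycles and a set of orbits of crossing pairs, all directed forwards. In both cases the total number of edges is required to be $m$. We write
\[
E_g(y)=\prod_{l\ge2}(1+2y^l),\qquad O_g(y)=\prod_{l\ge1}(1+y^l),
\]
with one factor for each orbit of crossing pairs whose length $l$ lies in the indicated range.
\end{definition}

For $y>0$ put
\[
p=\frac y{1+y},\qquad q=\frac1{1+y},\qquad\kappa=\sqrt{p^2+q^2}.
\]

\begin{lemma}\label{lem:candidates}
One has
\begin{equation}\label{eq:candidates}
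\fix(g)\le\sum_kA(f,m-k)\,[y^k]E_g(y),\qquad \fix(g)\le(f+c)!\,[y^m]O_g(y).
\end{equation}
For $\fix^*(g)$ the first sum may be restricted to $k\ge s/2$. For all $y>0$,
\begin{equation}\label{eq:EO}
E_g(y)\le(1+2y^2)^{L/2},\qquad O_g(y)\le(1+y)^{N_j}(q/\kappa)^{s-c}\kappa^L.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:candidates} count the free and the ordered candidates. If no vertex is isolated, at least $s/2$ edges meet the moved points. For $l\ge2$ one has $1+2y^l\le(1+2y^2)^{l/2}$, which gives the bound on $E_g$.

Let $w$ be the number of pairs that are not crossing. A cycle of length $a$ contains $\binom a2\ge a-1$ of them, so $w\ge s-c$. Since $p^l+q^l\le\kappa^l$ for $l\ge2$,
\[
\frac{O_g(y)}{(1+y)^{N_j}}=q^w\prod_{l\ge2}(p^l+q^l)\le q^w\kappa^{L-w}\le(q/\kappa)^{s-c}\kappa^L.\qedhere
\]
\end{proof}

\section{The weighted count through source layers}\label{sec:layers}

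This section is auxiliary. It evaluates $W(n,m)$ when $m/n\to\infty$, which is the only range that contributes to $U$. We follow the scheme of \cite{BRRW}, a central limit theorem combined with smoothness, and the Airy analysis of \cite{RRW,Birth}. Proofs are included because we need estimates that are uniform in the density.

\subsection{The first zero of the deformed exponential}

Let $A_n(y)=\sum_mA(n,m)y^m$, and put $y=e^\theta$ and $t=\log(1+y)$, so that $q=e^{-t}$. Inclusion--exclusion over the layer of sources gives $\sum_k(-1)^k\binom nk(1+y)^{k(n-k)}A_{n-k}(y)=0$ for $n\ge1$. Equivalently \cite{Rob73},
\begin{equation}\label{eq:ggf}
\sum_{n\ge0}A_n(y)\,q^{N_n}\frac{x^n}{n!}=\frac1{\varphi(x)},\qquad\varphi(x)=\sum_{k\ge0}q^{N_k}\frac{(-x)^k}{k!}.
\end{equation}
Note that $\varphi'(x)=-\varphi(qx)$. We use the classical fact that for $0<q<1$ all zeros of $\varphi$ are real \cite{PS}. They are then positive, and since $\varphi$ has order zero, $\varphi(x)=\prod_{i\ge1}(1-x/\rho_i)$ with $\rho_1\le\rho_2\le\cdots$. The zero $\rho=\rho_1$ is simple, because $\varphi(q\rho)\ne0$. Put
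\[
K=-\frac1{\rho\varphi'(\rho)},\qquad h=-\frac{\rho\varphi''(\rho)}{2\varphi'(\rho)},\qquad\Phi_n(\theta)=N_nt-n\log\rho+\log K.
\]
By Rouch\'e's theorem, $\rho$, $K$ and $h$ are analytic functions of $q$ on $[0,1)$. This includes $q=0$, where $\varphi(x)=1-x$.

\begin{lemma}\label{lem:dominant}
One has $\rho\ge1/(et)$ and $A_n(y)/n!\le e^{\Phi_n}$. For $n\ge1$, one has $A_n(y)/n!\ge(1-h/n)\,e^{\Phi_n}$.
\end{lemma}

\begin{proof}
The function $\chi=-\varphi'/\varphi$ increases from $1$ to $\infty$ on $[0,\rho)$, and
\[
\chi(x)=\frac{\varphi(qx)}{\varphi(x)}=\exp\int_{qx}^x\chi\le e^{px\chi(x)}.
\]
At the point where $px\chi(x)=1$ this gives $x\ge1/(ep)\ge1/(et)$.

The series $H(x)=(1-x/\rho)/\varphi(x)=\sum_kH_kx^k$ has nonnegative coefficients, with $H(\rho)=K$ and $\rho H'(\rho)=hK$. By \eqref{eq:ggf},
\[
\frac{A_n(y)}{n!}=e^{\Phi_n}\sum_{k\le n}\frac{H_k\rho^k}{K}.
\]
The numbers $H_k\rho^k/K$ form a probability distribution of mean $h$, so Markov's inequality gives the remaining claims.
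\end{proof}

Let $a_1=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and put $\alpha=-2^{-1/3}a_1$.

\begin{lemma}\label{lem:airy}
There is $\delta>0$ such that $\rho$, $K$ and $h$ extend analytically to the sector $0<|t|<\delta$, $|\arg t|<\delta$. In this sector $h=O(1/t)$ and
\begin{align}
\log\rho&=-1-\log t+\alpha t^{2/3}-\tfrac23t+O(t^{4/3}),\label{eq:rho}\\
\log K&=\frac1{2t}+\alpha t^{-1/3}+\tfrac56\log t-\tfrac16-\log\bigl(2^{2/3}\sqrt{2\pi}\,\Ai'(a_1)\bigr)+O(t^{1/3}).\label{eq:K}
\end{align}
\end{lemma}

\begin{proof}
Writing $e^{-tk^2/2}$ as a Gaussian integral gives
\[
\varphi(x)=\frac1{\sqrt{2\pi t}}\int_{\mathbb R}\exp\Bigl(-\frac{u^2}{2t}-xe^{t/2+iu}\Bigr)\,du.
\]
Put $\tau=(2t)^{1/3}$, $\varepsilon=-z\tau^2/2$ and $x=t^{-1}e^{\varepsilon-1-t/2}$, with $z$ in a compact subset of $\mathbb C$. The substitution $iu=1-\varepsilon+iv$ yields
\begin{equation}\label{eq:phiJ}
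\varphi(x)=\tau\sqrt{\frac{2\pi}t}\,\exp\Bigl(\frac{(1-\varepsilon)^2-2}{2t}\Bigr)J(z),\qquad J(z)=\frac1{2\pi\tau}\int_\Gamma e^{\psi(v)/t+izv/\tau}\,dv,
\end{equation}
where $\psi(v)=1+iv-v^2/2-e^{iv}$. The integrand has Gaussian decay in horizontal strips. We may therefore take for $\Gamma$ the curve $v=\xi+i\eta$ with $\xi\in\mathbb R$ and $\eta=\min(|\xi|/\sqrt3,1)$.

On $\Gamma$ one has $|\psi|\le C\eta\xi^2$. From $\cos\xi\ge1-\xi^2/2$ one also obtains
\[
\operatorname{Re}\psi\le\Bigl(1-\eta+\frac{\eta^2}2-e^{-\eta}\Bigr)-(1-e^{-\eta})\frac{\xi^2}2\le\frac{\eta^3}6-\frac{\eta\xi^2}4\le-\frac{\eta\xi^2}6.
\]
Thus $\operatorname{Re}(\psi/t)\le-\eta\xi^2/(8|t|)$ if $\delta$ is small. In particular the part $|v|\ge|\tau|^{9/10}$ of the integral is smaller than every power of $\tau$. On the rest put $v=\tau w$, so that $\psi/t=iw^3/3-\tau w^4/12+O(\tau^2w^5)$. The integral representation of $\Ai$ now gives
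\[
J(z)=\Ai(z)-\frac\tau{12}\Ai^{(4)}(z)+O(\tau^2),\qquad\Ai^{(4)}(z)=2\Ai'(z)+z^2\Ai(z).
\]
By Rouch\'e's theorem, $J$ has exactly one zero in a fixed small neighbourhood of $[a_1-1,0]$. This zero is analytic in $t$ and equals $a_1+\tau/6+O(\tau^2)$. For real $t$ it corresponds to $\rho$, because the values $z>0$ give $x<1/(et)$, where $\varphi$ does not vanish.

At this zero $\varepsilon=\alpha t^{2/3}-t/6+O(t^{4/3})$, which is \eqref{eq:rho}. Since $x\,\partial_x=\partial_\varepsilon=-2\tau^{-2}\partial_z$, differentiating \eqref{eq:phiJ} once gives \eqref{eq:K}. Differentiating twice gives $h=\frac12-\partial_\varepsilon^2\varphi/(2\,\partial_\varepsilon\varphi)=O(1/t)$.
\end{proof}

We now differentiate with respect to $\theta$. For small $y$, Cauchy's estimate on a disc of fixed radius about $\theta$ applies to \eqref{eq:rho} and \eqref{eq:K}. For $y$ bounded below, we use analyticity in $q$ and $dq/d\theta=-pq$. Together these show that the first two derivatives of $\log\rho$ are $O(q)$ and those of $\log K$ are $O(q/p)$. Also $\rho=O(1/p)$ and $h=O(1/p)$. With $\sigma^2=Npq$ we obtain, uniformly for $np\ge1$,
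\begin{equation}\label{eq:Phi}
\Phi_n'=Np+O(nq),\qquad\Phi_n''=\sigma^2\Bigl(1+O\Bigl(\frac1{np}\Bigr)\Bigr),\qquad\frac{A_n(y)}{n!}=e^{\Phi_n}\Bigl(1+O\Bigl(\frac1{np}\Bigr)\Bigr).
\end{equation}
If in addition $t\to0$, the same expansions give
\begin{equation}\label{eq:Phifine}
\Phi_n'=Np+n-\frac1{2t}+O(nt^{2/3}).
\end{equation}

\subsection{A prescribed number of edges}

Suppose that $m/n\to\infty$ and $r\to\infty$. By \eqref{eq:Phi}, the equation $\Phi_n'(\theta)=m$ has a unique solution with $np\ge C$. It satisfies $p\sim m/N$ and $q\sim r/N$, so that $np\to\infty$ and $\sigma\to\infty$. We call it the saddle point.

\begin{proposition}\label{prop:LLT}
If $np\to\infty$, $\sigma\to\infty$ and $m=\Phi_n'(\theta)+o(\sigma)$, then
\begin{equation}\label{eq:LLT}
W(n,m)\sim\frac{e^{\Phi_n(\theta)-m\theta}}{\sigma\sqrt{2\pi}}.
\end{equation}
\end{proposition}

\begin{proof}
Choose an acyclic digraph on $[n]$ with probability proportional to $y^X$, where $X$ is its number of edges. For fixed real $\zeta$, \eqref{eq:Phi} gives
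\[
\E\,e^{\zeta(X-m)/\sigma}=\exp\bigl(\Phi_n(\theta+\zeta/\sigma)-\Phi_n(\theta)-\zeta m/\sigma+o(1)\bigr)\to e^{\zeta^2/2}.
\]
Hence $(X-m)/\sigma$ converges in distribution to a standard normal variable.

Remove the sources repeatedly to obtain the layers of the digraph. Order the vertices by layer, and within a layer by label. Condition on the layers and on the last in-neighbour of every vertex that is not a source. The other possible edges into such a vertex come from the vertices that precede its last in-neighbour, and every choice of them is consistent with the conditioning. Thus, conditionally, $X=Y+\mathrm{Bin}(M,p)$, where $Y\le n$ and $M\le N$ are determined.

Let $|k-m|\le\sigma$. If $M<N/2$, the event $X=k$ requires the binomial variable to exceed its mean by $Np/3$. By Chebyshev's inequality this has probability $O(q/(Np))=o(1/\sigma)$. If $M\ge N/2$, consecutive binomial probabilities differ by $O(1/(Mpq))=O(\sigma^{-2})$. Therefore
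\[
\Prob(X=k)=\Prob(X=m)+O(|k-m|\,\sigma^{-2})+o(1/\sigma).
\]
Sum this over $|k-m|\le\epsilon\sigma$, apply the central limit theorem, and let $\epsilon\to0$. The result is $\Prob(X=m)\sim1/(\sigma\sqrt{2\pi})$. Since $\Prob(X=m)=A(n,m)y^m/A_n(y)$, this proves \eqref{eq:LLT}.
\end{proof}

Write $\nu(j)$ for the parameter $\nu$ of \eqref{eq:params} with $n$ replaced by $j$. It is increasing in $j$.

\begin{corollary}\label{cor:explicit}
Let $m/n\to\infty$ and $m=o(n^{5/4})$, and define $\lambda>0$ by $\lambda-1/\lambda=2m/n-2$. Then $W(n,m)\sim\widehat W(n)$, where
\begin{multline}\label{eq:What}
\widehat W(n)=\frac{e^{1/12}\lambda^{1/3}}{2^{7/6}\pi\Ai'(a_1)\,n^{4/3}}\Bigl(\frac n\lambda\Bigr)^{m-n}\\
\times\exp\Bigl(n+\frac n2\Bigl(\lambda+\frac1\lambda\Bigr)-\alpha(\lambda-1)\Bigl(\frac n\lambda\Bigr)^{1/3}-\frac{\lambda^2}4-\frac\lambda3\Bigr).
\end{multline}
Moreover, uniformly for $j\le n_1$ with $N_j\ge m$,
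\begin{equation}\label{eq:ratio}
\varrho_j=(1+o(1))\,\nu(j)+o(1).
\end{equation}
\end{corollary}

\begin{proof}
Take $t=\lambda/n$. Then $\sigma^2\sim\lambda n/2$, and \eqref{eq:Phifine} gives $\Phi_n'-m=O(\lambda^2+nt^{2/3})=o(\sigma)$. Insert \eqref{eq:rho}, \eqref{eq:K} and $\theta=\log t+t/2+O(t^2)$ into \eqref{eq:LLT}. The errors $nt^{4/3}$ and $mt^2$ tend to zero, and $mt/2=\lambda^2/4+\lambda/2-1/4$. This gives \eqref{eq:What}.

One has $\Phi_n'-\Phi_{n-1}'=O(\lambda)=o(\sigma)$, so \eqref{eq:LLT} applies to $n-1$ with the same $\theta$. Hence
\[
\varrho_n\sim\rho\,e^{-(n-1)t}\sim\frac n{e\lambda}\,e^{-\lambda}\sim\nu(n).
\]
This proves \eqref{eq:ratio} for $m^{9/10}\le j\le n_1$. For $j\le m^{9/10}$ both $\nu(j)$ and, by Lemma~\ref{lem:vertices}, $\varrho_j$ tend to zero.
\end{proof}

\section{The defect in three ranges of density}\label{sec:defect}

We call $(n,m)$ \emph{sparse} if $n\ge m^{9/10}$. Otherwise we call it \emph{intermediate} if $m\le3N/5$, and \emph{dense} if $m>3N/5$. In each range we define an integer $B(g)$ that bounds a family of candidates for $g\ne\id$. These integers are used again in Section~\ref{sec:sampling}.

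\subsection{The sparse range}

Here the defect $D(n)$ need not be small, and we bound the starred defects instead. A digraph with $m$ edges and no isolated vertex has at most $2m$ vertices. Let $b=\lceil\sqrt{2m}\,\rceil$. For a permutation $g\ne\id$ of $[j]$ with $j\le\min(n,2m)$, put
\begin{equation}\label{eq:Bsparse}
B(g)=3^s\sum_{s/2\le k\le m}b^kA(f,m-k).
\end{equation}
By \eqref{eq:L} and \eqref{eq:EO}, $E_g(1/b)\le e^{sj/b^2}\le3^s$, so $[y^k]E_g\le3^sb^k$. Hence $B(g)$ bounds the number of free candidates with at least $s/2$ edges at moved points, and therefore bounds $\fix^*(g)$.

\begin{proposition}\label{prop:sparse}
In the sparse range,
\[
\sum_{j\le n}D^*(j)\le\sum_{j\le\min(n,2m)}\ \sum_{g\ne\id}\frac{B(g)}{j!}=O\bigl(m^{-1/10}\,V(n)\bigr).
\]
\end{proposition}

\begin{proof}
The inequality follows from Lemma~\ref{lem:burnside}. Sum first over the at most $j!/f!$ permutations with given $f$ and $s$, and then over $s\le2k$. The double sum is at most
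\begin{equation}\label{eq:doublesum}
2\sum_{f\le n}\ \sum_{k=1}^m(9b)^k\,W(f,m-k).
\end{equation}

Let $f\ge m^{4/5}$. Lemma~\ref{lem:edges} gives $W(f,m-k)\le(3m^{-3/5})^kW(f,m)$. Since $b=O(m^{1/2})$, these values of $f$ contribute $O(m^{-1/10}V(n))$ to \eqref{eq:doublesum}.

Let $f<m^{4/5}$ and put $i=m-k$. By \eqref{eq:crude},
\[
(9b)^kW(f,i)\le C^m\,m^{(m-i)/2}\,\frac{m^{8i/5}}{i!}\le C^m\,m^{3m/5}\,\frac{m^i}{i!}\le(Ce)^m\,m^{3m/5}.
\]
There are at most $m^2$ such terms. On the other hand $j=\lceil m^{9/10}\rceil\le n$, and \eqref{eq:crude} gives
\[
V(n)\ge W(j,m)\ge\frac{(N_j/m)^m}{j^j}\ge\gamma^m\,m^{4m/5}.
\]
The terms with $f<m^{4/5}$ are therefore negligible.
\end{proof}

\subsection{The intermediate range}

For a permutation $g\ne\id$ of $[n]$ and any $y>0$, Lemma~\ref{lem:candidates} shows that the number of free candidates is at most
\begin{equation}\label{eq:Bmid}
B(g)=\bigl\lfloor y^{-m}A_f(y)\,(1+2y^2)^{L/2}\bigr\rfloor.
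\end{equation}
We take for $y$ the multiple of $n^{-2}$ in $(0,2]$ that minimises $\sum_{g\ne\id}B(g)$.

\begin{proposition}\label{prop:mid}
In the intermediate range, $D(n)\le\sum_{g\ne\id}B(g)/n!=o(W(n))$.
\end{proposition}

\begin{proof}
It suffices to bound the sum for one admissible $y$. Since $n^{10/9}<m\le3N/5$, the saddle point satisfies $n^{-8/9}\le y\le\frac32+o(1)$. Round this value up to a multiple of $n^{-2}$. Then $\theta$ changes by $O(n^{-2}/y)=o(1/\sigma)$, so Proposition~\ref{prop:LLT} still applies.

Lemma~\ref{lem:dominant} gives $A_f(y)/f!\le e^{\Phi_f}=e^{\Phi_n}\rho^s(1+y)^{-L}$. Hence
\begin{equation}\label{eq:midsum}
\frac1{W(n)}\sum_{g\ne\id}\frac{B(g)}{n!}\le C\sigma\sum_{s\ge2}\rho^s\Bigl(\frac{1+2y^2}{(1+y)^2}\Bigr)^{L/2}.
\end{equation}
For $y\le\frac85$ the fraction in brackets is at most $1-y/17$. Also $\sigma\le n$ and $\rho=O(n)$. By \eqref{eq:L}, the right-hand side is at most $Cn\sum_{s\ge2}\bigl(Cn\,e^{-\gamma n^{1/9}}\bigr)^s=o(1)$.
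\end{proof}

\subsection{The dense range}

Free candidates are too numerous when $y\ge2$, so we use ordered ones. Suppose that $r\ge1$ and take $y=m/r$, so that $p=m/N$ and $q=r/N<\frac25$. By Lemma~\ref{lem:candidates}, the number of ordered candidates for $g\neq\id$ is at most
\begin{equation}\label{eq:Bdense}
B(g)=\bigl\lfloor(f+c)!\,p^{-m}q^{-r}(q/\kappa)^{s-c}\kappa^L\bigr\rfloor.
\end{equation}

\begin{proposition}\label{prop:dense}
In the dense range, $\sum_{g\ne\id}B(g)/n!=O(nW(n))$. If $r/n\to\infty$, then $D(n)=o(W(n))$.
\end{proposition}

\begin{proof}
Consider the digraphs whose edges are increasing and include the path $1\to2\to\dots\to n$. They are asymmetric and pairwise nonisomorphic. Since $n^2/m$ is bounded,
\begin{equation}\label{eq:hamilton}
W(n)\ge\binom{N-n+1}r=\binom Nm\prod_{i=0}^{n-2}\frac{m-i}{N-i}\ge\gamma\,p^n\binom Nm.
\end{equation}
Stirling's formula gives $p^{-m}q^{-r}\le C\sigma\binom Nm$, where $\sigma^2=Npq$.

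The number $L$ is a concave function of $s$. Comparing at $s=2$ and $s=n$ gives $L\ge2n-3+(s-2)(n-3)/2$. With $\beta=\kappa^{(n-3)/4}$ it follows that $\kappa^L\le\kappa^{2n-3}\beta^{2(s-2)}$. Since $\kappa^2=1-2pq\le1-q$, one has $\beta\le e^{-\gamma nq}$. Put
\[
S=\sum_{g\ne\id}\frac{(f+c)!}{n!}\,(q/\kappa)^{s-c}\,\kappa^{2n-3}\beta^{s-2}.
\]
The number of permutations with given $s$ and $c$ is $\frac{n!}{f!\,c!}[x^s]\bigl(\sum_{a\ge2}x^a/a\bigr)^c$. Moreover $(f+c)!/f!\le n^c$ and $q/\kappa\le\frac35$. Therefore
\[
S\le\frac{\kappa^{2n-3}}{\beta^2}\Bigl(\exp\Bigl(n\sum_{a\ge2}\frac{(q/\kappa)^{a-1}\beta^a}a\Bigr)-1\Bigr)\le\frac{\kappa^{2n-3}}{\beta^2}\bigl(e^{Cnq\beta^2}-1\bigr)=O(nq\,\kappa^{2n}),
\]
because $nq\beta^2$ is bounded. Now $\kappa^2/p=1-q(1-q/p)\le1-q/3$, so \eqref{eq:hamilton} gives
\begin{equation}\label{eq:Sbound}
\binom NmS=O\bigl(nq\,e^{-nq/3}\,W(n)\bigr).
\end{equation}
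The sum of the $B(g)/n!$ is at most $C\sigma\binom NmS$, and $\sigma\le n$. This proves the first statement.

For the second statement the factor $\sigma$ has to be removed. The quotient $y^m\,[y^m]O_g/O_g(y)$ is a point probability of a sum of independent variables, one of which is $\mathrm{Bin}(N_f,p)$. If $s\le n/2$, then $N_f\ge N/5$ and this probability is $O(1/\sigma)$. If $s>n/2$, we use the spare factor $\beta^{s-2}$: since $nq\to\infty$, one has $\beta\le\frac12$ and $\sigma\beta^{s-2}\le1$. In both cases
\[
\fix(g)\le C\binom Nm(f+c)!\,(q/\kappa)^{s-c}\kappa^{2n-3}\beta^{s-2}.
\]
Thus $D(n)\le C\binom NmS$, which is $o(W(n))$ by \eqref{eq:Sbound}.
\end{proof}

It remains to treat $r=O(n)$, where twins occur with positive probability.

\begin{proposition}\label{prop:twins}
If $r/n\to x\in[0,\infty)$, then
\[
W(n)\sim e^{-x}\binom Nm,\qquad U(n)\sim e^{\mu}\,W(n).
\]
With probability tending to one, the automorphism group of a uniformly random class is $\mathbb Z_2^T$, generated by $T$ disjoint transpositions of twins. The variable $T$ converges to a Poisson variable of mean $2xe^{-4x}$.
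\end{proposition}

\begin{proof}
Let $R$ be a uniformly random set of $r$ pairs in $[n]$. Let $G_R$ have the edge $i\to j$ for every pair $i<j$ outside $R$. If a class $G$ has $\ord(G)$ topological orders, it arises from exactly $\ord(G)/|\Aut G|$ sets $R$. Hence
\begin{equation}\label{eq:expect}
U(n)=\binom Nm\,\E\,\frac{|\Aut G_R|}{\ord(G_R)},\qquad W(n)=\binom Nm\,\E\,\frac1{\ord(G_R)}.
\end{equation}
Both random variables are at most one, so events of probability $o(1)$ can be ignored.

Call the pairs $\{i,i+1\}$ short. Any $l$ given pairs all lie in $R$ with probability at most $q^l$, where $q=r/N=O(1/n)$. Consequently each of the following events has probability $O(1/n)$.
\begin{itemize}
\item[(a)] Some $i<j$ with $j-i\ge2$ are joined by no directed path. This requires $\{i,j\}\in R$ and, for every $k$ between them, $\{i,k\}\in R$ or $\{k,j\}\in R$. The probability is at most $n\sum_{d\ge2}q(2q)^{d-1}$.
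\item[(b)] Two short pairs of $R$ intersect, or are linked by a third pair of $R$.
\item[(c)] The set $R$ contains $\{i,i+1\}$, $\{i,k\}$ and $\{i+1,k\}$ for some $i$ and $k$.
\end{itemize}
Suppose that none of these occurs. Let $Z$ be the number of short pairs in $R$, and let $T$ be the number of those that meet no other pair of $R$. The $Z$ short pairs are disjoint, and they are the only pairs not joined by a directed path. Hence $\ord(G_R)=2^Z$. By Lemma~\ref{lem:quotient}, every automorphism is a product of transpositions of these pairs.

Suppose that an automorphism exchanges such a pair, and that $R$ links one of its points to a third vertex $k$. Then $k$ is fixed, since (b) fails, so $R$ also links the other point to $k$. This is event (c). Thus only the $T$ pairs can be exchanged. They are twins and can be exchanged independently, so $\Aut G_R\cong\mathbb Z_2^T$.

If $x=0$, then $Z=0$ with probability tending to one. Let $x>0$. A fixed number $l$ of disjoint short pairs lie in $R$ with probability $(1+o(1))(2x/n)^l$. Given this, the numbers of further pairs of $R$ that meet them converge to independent Poisson variables of mean $4x$. Tuples of short pairs that are not disjoint contribute $o(1)$ to the factorial moments. By the method of moments, $T$ and $Z-T$ converge to independent Poisson variables of means $2xe^{-4x}$ and $2x(1-e^{-4x})$. Therefore
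\[
\E\,2^{-Z}\to e^{-x},\qquad\E\,2^{-(Z-T)}\to e^{-x+xe^{-4x}},
\]
and \eqref{eq:expect} gives the two estimates. A uniformly random class has the law of $G_R$ reweighted by $|\Aut G_R|/\ord(G_R)$. Outside (a)--(c) this weight is $2^{-(Z-T)}$, so the limit law of $T$ is unchanged.
\end{proof}

\section{Asymptotic enumeration for every number of edges}\label{sec:asympt}

\begin{theorem}\label{thm:main}
As $m\to\infty$, uniformly over all $n$ with $\binom n2\ge m$,
\begin{equation}\label{eq:main}
U(n,m)\sim e^{\mu-\bar\nu}\sum_{j\le n}\frac{A(j,m)}{j!}.
\end{equation}
The proportion of asymmetric digraphs among those counted by $U(n,m)$ is
\begin{equation}\label{eq:asym}
(1-\bar\nu^2)\,e^{-2\mu}+o(1).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the sequence stays in one of the three ranges, that $\bar\nu\to\nu_0\in[0,1]$, and that $r/n$ has a limit in $[0,\infty]$.

Suppose first that $n<m^{9/10}$. Then $\nu_0=0$, and Lemma~\ref{lem:vertices} gives $V(n)\sim W(n)$. If $r/n\to\infty$, then $\mu\to0$, and $D(n)=o(W(n))$ by Propositions~\ref{prop:mid} and~\ref{prop:dense}. Both statements then follow from Lemma~\ref{lem:burnside}. If $r/n$ is bounded, they follow from Proposition~\ref{prop:twins}.

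Suppose now that $n\ge m^{9/10}$. Then $\mu\to0$. Since $m/n^2\to0$, one has $\nu(n-i)\sim\nu(n)$ for every fixed $i$. We claim that
\begin{equation}\label{eq:Vratio}
V(n-i)/V(n)\to\nu_0^{\,i}\qquad\text{for every fixed }i\ge0.
\end{equation}

Let $\nu_0<1$. Since $\nu(n_1)\to\infty$, one has $n\le n_1$. By \eqref{eq:ratio} and the monotonicity of $\nu$, all ratios $\varrho_j$ with $j\le n$ are at most $\nu_0+o(1)$, and $\varrho_{n-i}\to\nu_0$. Dominated convergence gives
\begin{equation}\label{eq:geometric}
V(n-i)/W(n)\to\nu_0^{\,i}/(1-\nu_0),
\end{equation}
and \eqref{eq:Vratio} follows.

Let $\nu_0=1$. For every fixed $i$ one has $\varrho_{n-i}\ge1-o(1)$, by \eqref{eq:ratio} if $n-i\le n_1$ and by Lemma~\ref{lem:vertices} otherwise. For every fixed $M$ this gives $V(n)\ge(M-o(1))W(n-i)$. Hence $W(n-i)=o(V(n))$ for every fixed $i$, and \eqref{eq:Vratio} follows again.

Since $V$ is nondecreasing, dominated convergence applies to the alternating sum in \eqref{eq:isolated}. Together with Proposition~\ref{prop:sparse} it gives, for every fixed $i$,
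\begin{equation}\label{eq:Ushift}
U(n-i)=\bigl(e^{-\nu_0}\nu_0^{\,i}+o(1)\bigr)V(n).
\end{equation}
The case $i=0$ is \eqref{eq:main}.

Let $I$ be the number of isolated vertices of a uniformly random class. By \eqref{eq:Ushift},
\[
\Prob(I\ge i)=U(n-i)/U(n)\to\nu_0^{\,i}.
\]
By Lemma~\ref{lem:burnside} and Proposition~\ref{prop:sparse}, only $o(U(n))$ classes remain symmetric after their isolated vertices are deleted. With probability tending to one, the automorphism group is therefore the symmetric group on the $I$ isolated vertices. The probability of asymmetry is then $\Prob(I\le1)+o(1)$, which tends to $1-\nu_0^2$.
\end{proof}

\begin{corollary}\label{cor:threshold}
The following are equivalent.
\begin{itemize}
\item[(i)] $U(n,m)\sim A(n,m)/n!$.
\item[(ii)] Almost all classes counted by $U(n,m)$ are asymmetric.
\item[(iii)] $2m/n-\log n+\log\log n\to\infty$, and $r/n$ has no limit point in $(0,\infty)$.
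\end{itemize}
If $2m/n-\log n+\log\log n\to\omega\in\mathbb R$, the probability of asymmetry tends to $\max(0,1-e^{2-2\omega})$.
\end{corollary}

\begin{proof}
The number of asymmetric classes lies between $U-2D$ and $W$, so (i) and (ii) are equivalent. By \eqref{eq:asym}, (ii) holds if and only if $\nu\to0$ and $\mu\to0$. With $d=2m/n$ one has $\nu=en/(de^d)$. This is decreasing in $d$, and it tends to $e^{1-\omega}$ when $d=\log n-\log\log n+\omega+o(1)$. Finally, $\mu\to0$ if and only if $r/n$ has no limit point in $(0,\infty)$.
\end{proof}

The largest value of $\mu$ is $1/(4e)$, attained at $r=n/4$. There the probability of asymmetry tends to $e^{-1/(2e)}=0.83\ldots$.

The sum in \eqref{eq:main} can be evaluated in closed form. Parts (i) and (ii) below correspond to the geometric and Gaussian regimes that Wright \cite{Wri74} found for undirected graphs. Let $n_0$ be the point at which the function $\widehat W$ of \eqref{eq:What} attains its maximum on the real interval $\mathcal I=[m/\log m,\,n_1]$.

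\begin{corollary}\label{cor:closed}
(i) If $\limsup\nu<1$, then
\[
U(n,m)\sim\frac{e^{\mu-\nu}}{1-\nu}\,W(n,m).
\]
Here $W(n,m)$ is given by \eqref{eq:LLT} at the saddle point if $r\to\infty$, and by Proposition~\ref{prop:twins} if $r=O(n)$.

(ii) One has $n_0\sim2m/\log m$. If $n=n_0+\xi n_0/\sqrt{2m}$ with $\xi$ bounded below, then
\[
U(n,m)\sim\frac{n_0\,\widehat W(n_0)}{e\sqrt{2m}}\int_{-\infty}^{\xi}e^{-u^2/2}\,du.
\]

(iii) The number of unlabelled acyclic digraphs with $m$ edges and no isolated vertex is asymptotic to
\[
\frac{2\sqrt{\pi m}}{e\log m}\,\widehat W(n_0).
\]
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{eq:main} and \eqref{eq:geometric}, or from $V(n)\sim W(n)$ if $n<m^{9/10}$.

For (ii), write $\log\widehat W(x)=F(x)+F_1(x)$, where $F(x)$ is the value of
\[
\frac{x^2t}2+x+(x-m)\log t+\frac1{2t}
\]
at its stationary point $t=\lambda/x$. For $x\in\mathcal I$, the remainder $F_1$ is analytic and $O(x^{1/2})$ on a disc of radius $\gamma x$ about $x$. Hence $F_1'=O(x^{-1/2})$ and $F_1''=O(x^{-3/2})$. Stationarity gives $F'(x)=\lambda+1+\log(\lambda/x)$. Uniformly on $\mathcal I$ it follows that
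\[
(\log\widehat W)'(x)=-\log\nu(x)+o(1),\qquad(\log\widehat W)''(x)\sim-2m/x^2.
\]
Thus $n_0$ is unique, $\nu(n_0)\to1$ and $n_0\sim2m/\log m$. If $\xi$ is bounded below, then $\bar\nu\to1$ and $\mu\to0$.

By \eqref{eq:ratio} and Lemma~\ref{lem:vertices}, the terms $W(j)$ with $j\notin\mathcal I$ decrease geometrically away from $\mathcal I$. Their sum is $o(\widehat W(n_0))$. On $\mathcal I$ one has $W(j)\sim\widehat W(j)$, and Laplace's method, with the width $n_0/\sqrt{2m}\to\infty$, gives (ii). Part (iii) is the case $n=2m$.
\end{proof}

In the remaining case, where $\nu\to1$ and $\xi\to-\infty$, the same argument shows that $U(n,m)\sim e^{-1}\sum_{j\in\mathcal I,\,j\le n}\widehat W(j)$.

\section{Uniform generation}\label{sec:sampling}

Dixon and Wilf \cite{DW} generate an unlabelled graph by drawing a graph together with one of its automorphisms. Wormald \cite{Wor87} replaces the exact numbers of fixed graphs by upper bounds and corrects by rejection. This is efficient if the bounds belong to families that can be sampled, and if their sum is not much larger than the number of classes. The bounds of Section~\ref{sec:defect} have both properties.

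For labelled digraphs we use the result of \cite[Sec.~4]{PV} that the numbers $A(j,k)$ can be tabulated, and a uniform acyclic digraph on $[j]$ with $k$ edges can be drawn, in polynomial time by the recursive method.

\begin{theorem}\label{thm:sampler}
There is a randomised algorithm that, given $n$ and $0\le m\le\binom n2$, outputs an acyclic digraph whose isomorphism class is exactly uniform among those with $n$ vertices and $m$ edges. Its expected running time is polynomial in $n$.
\end{theorem}

\begin{proof}
The cases $m=0$ and $m=N$ are trivial. Otherwise let $j$ range over $1\le j\le\min(n,2m)$ in the sparse range, and let $j=n$ in the other two. To every permutation $g$ of $[j]$ we attach a family $\mathcal C(g)$ of candidates with $|\mathcal C(g)|\le B(g)$, and a rule that declares some of them valid.

In the sparse range, $\mathcal C(g)$ consists of the free candidates with at least $s/2$ edges at moved points. A candidate is valid if it is acyclic and has no isolated vertex. In the intermediate range, $\mathcal C(g)$ consists of all free candidates, and a candidate is valid if it is acyclic. In the dense range, $\mathcal C(g)$ consists of the ordered candidates for $g\ne\id$. Such a candidate is valid if its order is the lexicographically first topological order of the contracted digraph, cycles being compared by their least elements. For $g=\id$ we always use free candidates, which are all acyclic digraphs on $[j]$ with $m$ edges, and we put $B(\id)=A(j,m)$. In the dense range all of these are valid.

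By Lemma~\ref{lem:quotient}, the valid candidates correspond bijectively to the digraphs counted by $\fix^*(g)$ in the sparse range, and by $\fix(g)$ otherwise. Put $\Omega=\sum_j\sum_gB(g)/j!$. One round of the algorithm has three steps.
\begin{enumerate}
\item Choose $(j,g)$ with probability $B(g)/(j!\,\Omega)$.
\item With probability $|\mathcal C(g)|/B(g)$, draw a uniform member of $\mathcal C(g)$. Otherwise end the round.
\item If the candidate is valid, add $n-j$ isolated vertices, output the result and stop.
\end{enumerate}
In one round, each valid candidate for $(j,g)$ is output with probability $1/(j!\,\Omega)$. A class on $j$ vertices accounts for exactly $j!$ pairs of a labelled copy and an automorphism. Every class counted by $U(n,m)$ is therefore output with the same probability $1/\Omega$. The output is exactly uniform, and the expected number of rounds is $\Omega/U(n,m)$.

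In the sparse range this ratio is at most $e+o(1)$, by Proposition~\ref{prop:sparse} and Theorem~\ref{thm:main}. In the intermediate range it is $1+o(1)$, by Proposition~\ref{prop:mid}. In the dense range it is $O(n)$, by Proposition~\ref{prop:dense}. For bounded $m$ the values of $j$ are bounded, and so is the ratio.

It remains to bound the cost of a round. By \eqref{eq:Bsparse}, \eqref{eq:Bmid} and \eqref{eq:Bdense}, the integer $B(g)$ depends only on $(j,s,c)$. It is computed by rational arithmetic and an integer square root, and in the intermediate range there are $2n^2$ values of $y$ to compare. The number of permutations with given $(j,s,c)$ is $\binom js\,d(s,c)$, where $d(s,c)$ counts derangements with $c$ cycles. The recursion
\[
d(s,c)=(s-1)\bigl(d(s-1,c)+d(s-2,c-1)\bigr)
\]
serves both to count these derangements and to draw one uniformly. This implements the first step.

The polynomials $E_g$ and $O_g$ are products of at most $N$ binomials. Tabulating their partial products gives $|\mathcal C(g)|$ and allows the orbits to be chosen one at a time with the correct conditional probabilities. The labelled generator supplies the digraph on the fixed points. Validity is tested by topological sorting. All integers have polynomially many digits, so each random choice can be made exactly from fair bits in expected polynomial time.
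\end{proof}

The number of edges can also be left free. Use free candidates with any number of edges, with $B(\id)=A_n(1)$ and $B(g)=\lfloor A_f(1)\,3^{L/2}\rfloor$ for $g\neq\id$. The computation leading to \eqref{eq:midsum}, with $y=1$, bounds the expected number of rounds by $1+C\sum_{s\ge2}\rho^s(3/4)^{L/2}=1+o(1)$. This gives an exactly uniform generator, in expected polynomial time, for all unlabelled acyclic digraphs with $n$ vertices.

\section{Conclusions}\label{sec:conclusions}

The number of unlabelled acyclic digraphs has been determined asymptotically for $m\to\infty$ and every $n$. Isolated vertices account for the defect when $2m/n\le\log n-\log\log n+O(1)$. Twins account for it when the number of missing edges is of order $n$. Everywhere else the defect is negligible. Beyond a Gaussian window around $n_0\sim2m/\log m$, additional vertices no longer change the count to first order.

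The defect was bounded by explicit families of candidates, and the same families yield an exact generator in expected polynomial time. We have not optimised its running time, and the asymptotic formulas come without error terms. The enumeration of weakly connected unlabelled acyclic digraphs far below the threshold is not covered here. In that range local symmetries survive the removal of isolated vertices, and further configurations enter the defect.

\end{document}
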